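\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{proposition}{Proposition}

\begin{document}

\title{On the spatial Markov property of loop-soups: a proof by labelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Werner's spatial Markov property for soups of {\em oriented} loops at
intensity $\alpha=1$ and of {\em unoriented} loops at intensity $c=1$. We sample the soup as a list
of rooted loops and label its excursions. The number of ways to order, root and direct the labelled
loops then cancels the denominators in the Poisson weight. Neither multiplicities of loops nor a
limiting procedure is needed, and the same count applies to Brownian loop-soups.
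\end{abstract}

\maketitle

\section{Introduction}

Gases of random loops go back to Symanzik \cite{Sy} and to Brydges, Fr\"ohlich and Spencer
\cite{BFS}, who used them to compute with fields. Since the work of Lawler and Werner \cite{LW} and of
Le Jan \cite{LJ}, these Poisson collections of loops, now called loop-soups, have been studied for
their own sake.

The subject of this note is a resampling property found by Werner \cite{W}. Take two disjoint sets
$F_1$ and $F_2$, and reveal the excursions away from $F_2$ by which the loops reach $F_1$. The rest
of these loops consists of paths that avoid $F_1$ and join the ends of the excursions. At two
special intensities, the conditional law of these paths depends only on where the ends are:
\begin{itemize}
\item For oriented loops at $\alpha=1$, endpoints are matched with starting points by a random
permutation, weighted by a product of Green's functions, and are joined by independent bridges.
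\item For unoriented loops at $c=1$, the same holds with a random pairing of all the ends.
\end{itemize}
These are Propositions 1 and 3 of \cite{W}; see also the lecture notes \cite[Section 2.5]{PW}.

What stands in the way of an immediate proof is symmetry. A loop can occur several times, be a
multiple of a shorter loop, or coincide with its time-reversal, and each of these features changes
both the probability of a configuration and the number of ways to assemble it from given pieces.
The proof in \cite{W} first treats the case where all excursions are different. It reduces the
general case to this one by replacing each edge with many parallel copies, coupling the soups on the
resulting graphs and passing to a limit. Camia and Lis \cite{CL}, who independently proved a Markov
property for non-backtracking loops, colour the visits to edges and carry the symmetry factors
through a double count; as they point out, that count excludes loops equal to their reversal.
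Quitmann and Taggi \cite[Section 3]{QT} compare soups with a model of links and pairings, keeping
track of both multiplicity and reversal symmetry. Le Jan \cite{LJ2,LJ3} derives the Markov property
of the occupation field from its law, computed by generating functions, and relates the oriented
soup to numbered half-edges through Wilson's algorithm.

Our observation is that these symmetry factors need never appear. They are created when one forgets
the order and the roots of the loops, so we do not forget them. A list of $M$ rooted loops with
lengths $n_1,\ldots,n_M$ has a Poisson weight with denominator $M!\,n_1\cdots n_M$. Once the
excursions carry distinct labels, every configuration comes from exactly $M!\,n_1\cdots n_M$ lists,
and the two numbers cancel. For unoriented loops, each $n_i$ becomes $2n_i$ on both sides. This is the
whole proof, and it is written out in Sections \ref{s.or} and \ref{s.unor}. The remainder of the note
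derives the other propositions of \cite{W} from the same count, including the Brownian and
continuous-time ones, which are stated there without detailed proofs.

The results are thus Werner's, and only the argument is ours. Its ingredients are classical too.
Labelling in order to remove symmetries is the idea behind Cauchy's formula for permutations and the
exponential formula \cite[Section 5.1]{St}, and the colours of \cite{CL}, which is the closest
argument that we know, are labels of this kind. The link between oriented soups and permutations is
familiar from Feynman's picture of the Bose gas; Armend\'ariz, Ferrari and Yuhjtman \cite{AFY} develop
it for loops with Gaussian steps and prove a Markov property in that setting.

\section{Background and notation}

\subsection{Loops and loop-soups}

As in \cite{W}, we work on an oriented graph with $g$ outgoing edges at each site. Parallel and
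stationary edges are allowed. A path $w$ records the edges that it uses, and its number of steps is
$|w|\ge0$. We fix a subgraph $D$ whose Green's function $G_D(x,y)=\sum_w g^{-|w|}$ is finite, the sum
being over the paths from $x$ to $y$ in $D$.

We call the graph unoriented when it comes with an involution $e\mapsto\hat e$ of its edges that
exchanges their two ends and preserves $D$. Each path $w$ then has a reversal $\hat w$. A stationary
edge may or may not be its own reversal, so that both usual ways of counting such edges are covered.

A rooted loop is a closed path $l$ in $D$ with $|l|\ge1$, and its mass is
$$\rho(l)=g^{-|l|}/|l|.$$
The soup of oriented loops with intensity $\alpha$ is a Poisson point process with intensity
$\alpha\rho$ in which the roots are forgotten. The soup of unoriented loops with intensity $c$ is
obtained by taking $\alpha=c/2$ and forgetting the directions as well. Since the image of a Poisson
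process is Poisson with the image intensity, these are the soups defined in \cite{W}.

We will only look at the loops that belong to some set of finite mass $m=\rho(S)$, where $S$ is
stable under rerooting (and under reversal in the unoriented case). They can be sampled as a
{\em list} of independent rooted loops, whose number is Poisson with mean $\alpha m$. This list is
equal to $(l_1,\ldots,l_M)$ with probability
\begin{equation}\label{list}
\frac{e^{-\alpha m}}{M!}\prod_{i=1}^M\frac{\alpha\,g^{-|l_i|}}{|l_i|},
\end{equation}
whether or not some of the $l_i$ coincide. Note that if every loop of $S$ visits a finite set $F$,
then $m\le\sum_{x\in F}G_D(x,x)<\infty$, because a loop of length $n$ has at most $n$ rerootings.

\subsection{Bridge measures}

Let $D'$ be a subgraph of $D$, and let $X=(x_1,\ldots,x_N)$ and $Y=(y_1,\ldots,y_N)$ be vectors of
sites. A {\em bridge} $b$ from $X$ to $Y$ in $D'$ consists of a permutation $s$ of $\{1,\ldots,N\}$
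and, for each $j$, a path $b^j$ from $x_j$ to $y_{s(j)}$ in $D'$. We write $|b|$ for the total length
of these paths, and $B^{D'}_{X,Y}$ for the probability measure on bridges that is proportional to
$g^{-|b|}$. Under this measure, $s$ has probability proportional to $\prod_jG_{D'}(x_j,y_{s(j)})$, and
the paths are independent given $s$.

In the unoriented case, a {\em $Z$-bridge} $b$ for $Z=(z_1,\ldots,z_{2N})$ consists of a pairing of
$\{1,\ldots,2N\}$ and, for each pair $i<i'$, a path from $z_i$ to $z_{i'}$ in $D'$. The probability
measure $B_Z^{D'}$ is again proportional to $g^{-|b|}$. These are the unordered bridge measures of
\cite{W}, except that we also remember which end of a path is attached to which index when
$z_i=z_{i'}$.

\section{Resampling of loop-soups and Markov properties}

\subsection{Oriented loops at $\alpha=1$}\label{s.or}

Let $F_1$ and $F_2$ be disjoint sets of sites of $D$, with $F_1$ finite, and consider the list of the
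loops that visit both. An {\em excursion} is a stretch of such a loop that has both ends in $F_2$,
does not otherwise visit $F_2$, and visits $F_1$. Loops are read cyclically, so that an excursion may
straddle the root. Every loop of the list contains an excursion, and every visit to $F_1$ belongs to
one.

Let $\eta=(\eta_1,\ldots,\eta_\N)$ be the excursions of all these loops, with repetitions, sorted by
a fixed rule. We write $\Y_j$ for the starting point of $\eta_j$ and $\X_j$ for its endpoint. A
{\em labelling} of the list distributes the labels $1,\ldots,\N$ among the occurrences of excursions,
in such a way that occurrence $j$ is a copy of $\eta_j$. On the event $\{\eta=E\}$, the number of
labellings is the product $a(E)$ of the factorials of the numbers of repetitions in $E$. All that
matters is that it depends only on $E$.

We choose a labelling uniformly at random. After excursion $j$, its loop follows a path $\beta^j$ that
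avoids $F_1$ and then enters the next excursion, whose label we call $\sigma(j)$. This defines a
bridge $\beta$ from $\X$ to $\Y$ in $D\setminus F_1$.

\begin{proposition}\label{p.or}
For $\alpha=1$, given $\eta$, the bridge $\beta$ has law $B^{D\setminus F_1}_{\X,\Y}$.
\end{proposition}

The random labelling only breaks ties between identical excursions, which has to be done for $\beta$
to be defined. Whatever the convention, the proposition says that one obtains the conditional law of
the loops by gluing $\eta$ to a sample of the bridge measure.

\begin{proof}
Fix a possible value $E=(E_1,\ldots,E_N)$ of $\eta$, with total length $|E|$, and a bridge
$b=(s,b^1,\ldots,b^N)$ in $D\setminus F_1$ from its endpoints to its starting points. Give the label
$j$ to $E_j$, and let $E_j$ be followed by $b^j$ and then by $E_{s(j)}$. This produces one unrooted
loop for each of the $M$ cycles of $s$. The lengths $n_1,\ldots,n_M$ of these loops add up to
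$|E|+|b|$. Since $b$ avoids $F_1$, their excursions are exactly the labelled ones.

The labelled lists for which $(\eta,\beta)=(E,b)$ are therefore those obtained by ordering these $M$
loops and choosing a root on each. These $M!\,n_1\cdots n_M$ choices give different labelled lists.
Indeed, each loop carries a label and no label is used twice, so one can read off which loop was put
in which place, and how many steps lead from its root to the start of its lowest-labelled excursion.
Each of these labelled lists has probability \eqref{list} divided by $a(E)$. Hence
\begin{equation}\label{or}
P(\eta=E,\ \beta=b)
=M!\,n_1\cdots n_M\times\frac{e^{-m}\,g^{-|E|-|b|}}{M!\,n_1\cdots n_M}\times\frac1{a(E)}
=\frac{e^{-m}g^{-|E|}}{a(E)}\;g^{-|b|}.
\end{equation}
For fixed $E$, this is proportional to $g^{-|b|}$.
\end{proof}

At another intensity, the same computation leaves a factor $\alpha^M$. The law of $\beta$ then
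depends on how many loops it closes, and this is why the value $\alpha=1$ is special.

\subsection{Unoriented loops at $c=1$}\label{s.unor}

Suppose now that the graph is unoriented, and sample the list with $\alpha=1/2$. We fix a
representative in each pair $\{w,\hat w\}$, and let $\eta$ be the sorted family of the representatives
of the excursions. The path $\eta_j$ goes from a site $\Z_{2j-1}$ to a site $\Z_{2j}$.

A labelling now gives each occurrence both a label $j$ and an {\em arrow}, which points with or
against the direction of its loop, in such a way that the occurrence read along the arrow is
$\eta_j$. On $\{\eta=E\}$, the number of labellings is $\tilde a(E)=2^qa(E)$, where $q$ is the number
of $j$ with $E_j=\hat E_j$. It again depends only on $E$. We choose a labelling uniformly, and give
the indices $2j-1$ and $2j$ to the tail and the head of arrow $j$. The paths between consecutive
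excursions pair these indices, and form a $\Z$-bridge $\beta$ in $D\setminus F_1$.

\begin{proposition}\label{p.unor}
For $c=1$, given $\eta$, the bridge $\beta$ has law $B^{D\setminus F_1}_{\Z}$.
\end{proposition}

\begin{proof}
Fix a possible value $E$ of $\eta$, with vector of ends $Z$, and a $Z$-bridge $b$ in
$D\setminus F_1$. Each index is the end of one excursion and of one path of $b$, so that gluing gives
$M$ loops with neither root nor direction, of lengths $n_1,\ldots,n_M$. Their excursions are exactly
the $E_j$, each with its label and arrow.

The labelled lists for which $(\eta,\beta)=(E,b)$ are obtained by ordering these loops and choosing a
root and a direction on each. All these choices give different labelled lists: the arrow of the
lowest-labelled excursion of a loop shows which direction was chosen, and the order and the roots are
read off as before. By \eqref{list} with $\alpha=1/2$,
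\begin{equation}\label{unor}
P(\eta=E,\ \beta=b)
=M!\prod_{i=1}^M(2n_i)\times\frac{e^{-m/2}\,g^{-|E|-|b|}}{M!\,\prod_{i=1}^M(2n_i)}
\times\frac1{\tilde a(E)}
=\frac{e^{-m/2}g^{-|E|}}{\tilde a(E)}\;g^{-|b|},
\end{equation}
which is proportional to $g^{-|b|}$ for fixed $E$.
\end{proof}

\subsection{Crossings, edges and spatial Markov properties}\label{s.cut}

One can cut the loops in other ways. Suppose that some rule selects stretches of each loop, called
{\em pieces}, without reference to the root (nor to the direction, in the unoriented case). Suppose
that each piece has at least one step, that no two pieces share a step, and that the loops with at
least one piece have finite mass $m$. Define $\eta$ and $\beta$ as above, with pieces instead of
excursions. Say that a bridge $b$ in $D$ is {\em admissible} for $E$ if the pieces of the loops glued
from $E$ and $b$ are exactly the labelled ones.

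The bridge $\beta$ is always admissible, and the two proofs used the definition of an excursion only
to check that $b$ was admissible. So {\em \eqref{or} and \eqref{unor} hold for every such rule and
every admissible $b$.} This gives Propositions 2, 4 and 6 of \cite{W} as follows, for both the
oriented soup at $\alpha=1$ and the unoriented soup at $c=1$.

Let $F_1,\ldots,F_n$ be disjoint sets of sites, at most one of which is infinite. A {\em crossing} is
a stretch of a loop that has its ends in two different sets $F_i$ and does not otherwise visit their
union.

\begin{proposition}\label{p.cross}
Given the crossings, the remainder of the loops that contain them consists of $n$ independent
bridges. The $i$-th one follows the bridge measure in $D\setminus\bigcup_{k\ne i}F_k$ associated with
the ends of crossings that lie in $F_i$.
\end{proposition}

\begin{proof}
Take the crossings as pieces. The paths of a bridge $b$ start and end in $\bigcup_iF_i$, so $b$ is
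admissible if and only if none of them contains a crossing, that is, each visits only one of the
$F_i$. An admissible bridge is thus an $n$-tuple of bridges as in the statement, and its weight
$g^{-|b|}$ is the product of their weights.
\end{proof}

\begin{proposition}\label{p.edge}
Let $D'$ be obtained from $D$ by removing finitely many edges (together with their reversals, in the
unoriented case). Given the number of jumps along each removed edge, the paths that connect these
jumps into loops follow the bridge measure in $D'$ associated with the ends of the jumps.
\end{proposition}

\begin{proof}
Take these jumps as pieces. A bridge is admissible if and only if it lies in $D'$.
\end{proof}

If the removed edges disconnect $D$, the bridge measure is a product over the components of $D'$. The
loops that use no removed edge form independent soups in these components, independent of the other
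loops. The traces of the soup on the components are therefore conditionally independent given the
numbers of jumps along the removed edges. This is the spatial Markov property of the occupation field.

\subsection{Brownian loop-soups}

Let $D\subset\R^d$ be an open set whose Green's function is finite off the diagonal, and let $F_1$
and $F_2$ be disjoint non-polar compact subsets of $D$. Now $|w|$ is the duration of the path $w$.
Let $W_{x,y}$ be the restriction of $\int_0^\infty p_t(x,y)P^t_{x,y}\,dt$ to the paths that stay in
$D$, where $p_t$ is the heat kernel and $P_{x,y}^t$ is the law of the Brownian bridge of duration $t$.
Let $W'_{x,y}$ be its further restriction to the paths that avoid $F_1$. The soups are defined from
$\rho(dl)=\int_Ddx\,W_{x,x}(dl)/|l|$, and the bridge measures in $D\setminus F_1$ are defined by using
$W'$ in place of the weights $g^{-|w|}$. Excursions, $\eta$ and $\beta$ are as before.

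\begin{proposition}\label{p.bm}
Propositions \ref{p.or} and \ref{p.unor} hold for the Brownian loop-soups in $D$.
\end{proposition}

The count is unchanged, but we must first write the loop measure as a product over excursions and
connecting paths. For $z\in D\setminus F_2$, let $H_z$ be the law of Brownian motion from $z$ stopped
on hitting $F_2$, restricted to the event that this happens before it leaves $D$. We use three
standard facts.
\begin{enumerate}
\item[(a)] Reversal maps $W_{x,y}$ to $W_{y,x}$. The measure $\int dx\,W_{x,x}$ is invariant under
moving the root by a fixed fraction of the duration. Consequently, one can replace $1/|l|$ in $\rho$
by any non-negative weight whose integral over the position in time of the root is $1$, without
changing the measure on unrooted loops \cite{LW}.
\item[(b)] Cutting a path at a time chosen according to Lebesgue measure turns $W_{x,y}$ into
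$\int_Ddz\,W_{x,z}\otimes W_{z,y}$. This is the Markov property.
\item[(c)] Let $z,z'\notin F_2$. Cutting a path that visits $F_2$ at its first and last visits writes
it as a concatenation $v\,b\,\hat u$, and turns $W_{z,z'}$ into $H_z(dv)H_{z'}(du)W_{x,y}(db)$, where
$x$ and $y$ are the endpoints of $v$ and $u$. This is the strong Markov property, applied forwards
and then backwards. The two visits occur at different times, because Brownian motion almost surely
hits $F_2$ at a regular point \cite[Chapter 8]{MP}.
\end{enumerate}

Let us also recall why the mass $m$ of the loops that visit both sets is finite. Those of duration at
most $2$ have finite mass, by the Gaussian tail of the diameter of a Brownian bridge. A loop of
duration $t\ge2$ is covered by at most $2t$ time intervals of length $1$. By (a) and the strong Markov
property, the longer loops therefore have mass at most
$$2\int_Ddx\,P_x(\text{$F_1$ is hit by time $1$})\,\sup_{y\in F_1}\int_DG_D(y,z)\,p_1(z,x)\,dz.$$
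The supremum is bounded, since $G_D(y,\cdot)$ is the sum of a bounded and an integrable function,
uniformly in $y\in F_1$. The remaining integral is finite because $F_1$ is bounded.

\begin{proof}
Let $\kappa$ be the image of $\int_{D\setminus F_2}dz\,H_z(du)H_z(dv)/(|u|+|v|)$ under the
concatenation $(u,v)\mapsto\hat u\,v$, restricted to the paths that visit $F_1$. This measure is
$\sigma$-finite and invariant under reversal. We claim that the measure on unrooted oriented loops
with exactly $k$ excursions is the image under gluing of
\begin{equation}\label{cyc}
\frac1k\prod_{j=1}^k\kappa(dE_j)\,W'_{x_j,y_{j+1}}(db^j),
\end{equation}
where $E_j$ goes from $y_j$ to $x_j$ and indices are taken modulo $k$.

Indeed, by (a) we can root the loop at a uniform time of a uniformly chosen excursion $E_1$. Let us
also mark a uniform time in each of the following excursions $E_2,\ldots,E_k$. By (b), the paths
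between successive marks are governed by $\prod_jdz_j\,W_{z_j,z_{j+1}}$ with the weight
$1/(k\prod_j|E_j|)$, on the event that each mark is in an excursion and each excursion has exactly one
mark. By (c), the $j$-th path can be written as $v_j\,b^j\,\hat u_{j+1}$. The event then says precisely
that each $E_j=\hat u_jv_j$ visits $F_1$ and that no $b^j$ does. Grouping the factors gives
\eqref{cyc}.

We can therefore sample the loops as a Poisson list of sequences $(E_1,b^1,\ldots,E_k,b^k)$, with
intensity $\alpha$ times the sum over $k$ of \eqref{cyc}. We label the $N$ excursions of the list in a
uniformly random order, and in the unoriented case we give them independent uniform arrows. It is
enough to condition on this labelled family, since the bridge measures are compatible with sorting it
afterwards.

Let $\alpha=1$. A permutation $s$ with cycles of lengths $k_1,\ldots,k_M$ arises in
$M!\,k_1\cdots k_M$ ways, one for each order of the cycles and choice of a first label in each. Each
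way has the coefficient $e^{-m}/(M!\,k_1\cdots k_M\,N!)$. On the event that there are $N$ excursions
and $\sigma=s$, the joint law of the excursions and connecting paths is thus
$$\frac{e^{-m}}{N!}\prod_{j=1}^N\kappa(dE_j)\ \prod_{j=1}^NW'_{x_j,y_{s(j)}}(db^j).$$
Let now $\alpha=1/2$. A pairing that closes $M$ loops, with $k_1,\ldots,k_M$ excursions, arises in
$M!\prod_i(2k_i)$ ways. Each has the coefficient $e^{-m/2}/(M!\prod_i(2k_i)\,2^NN!)$, and they all give
the same measure because $\kappa$ and $W'$ are compatible with reversal. The joint law is thus
$$\frac{e^{-m/2}}{2^NN!}\prod_{j=1}^N\kappa(dE_j)\prod_{\text{pairs }i<i'}W'_{z_i,z_{i'}}(db^{i,i'}),$$
where $E_j$ goes from $z_{2j-1}$ to $z_{2j}$.

In both cases, we have a measure on the excursions multiplied by the unnormalised bridge measure. As
the product is a probability measure, the normalising constant is almost surely positive and finite,
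and the result follows.
\end{proof}

The symmetric form with crossings between $F_1$ and $F_2$ follows. An excursion consists of two
crossings joined by a path that avoids $F_2$. So, given the crossings and the connecting paths that
avoid $F_2$, those that avoid $F_1$ follow a bridge measure that depends only on the crossings. The
same holds with $F_1$ and $F_2$ exchanged, and the two families are therefore conditionally
independent bridges.

\section{Continuous-time loop-soups and random currents}

We return to an unoriented graph and to $c=1$. The continuous-time soup of \cite{LJ} is obtained from
the discrete one by spending an independent exponential time of rate $g$ at each visit to a site, and
by adding loops that never jump. The total durations of the latter at the different sites are
independent Gamma variables with shape $1/2$ and rate $g$.

Fix a finite set $A$ of sites, and let $\ell(x)$ be the total time spent at $x\in A$. An excursion
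away from $A$ is a path with at least one step that has both ends in $A$ and no other visit to $A$.
Consider the Poisson process in which each such excursion $w$, from $x$ to $y$, has intensity
$g^{1-|w|}\sqrt{\ell(x)\ell(y)}$, and forget the directions.

\begin{proposition}\label{p.ct}
Given $(\ell(x))_{x\in A}$, the excursions of the soup away from $A$ have the law of this Poisson
process, conditioned to have an even number of ends at each site of $A$.
\end{proposition}

\begin{proof}
Take these excursions as pieces in Section \ref{s.cut}. A bridge is admissible if and only if all its
paths have length $0$. So $E$ must have an even number $2k_x$ of ends at each $x\in A$, and there are
then $\prod_x(2k_x-1)!!$ admissible bridges. By \eqref{unor},
$$P(\eta=E)=\frac{e^{-m/2}g^{-|E|}}{\tilde a(E)}\prod_{x\in A}(2k_x-1)!!.$$
Given $\eta=E$, the $\ell(x)$ are independent Gamma variables with shapes $k_x+1/2$ and rate $g$. The
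density of $\ell(x)$ at $t$ is $(2gt)^{k_x}/(2k_x-1)!!$ times a factor that does not depend on $k_x$.
By Bayes' formula, $P(\eta=E\mid\ell)$ is proportional to
$$\frac1{\tilde a(E)}\prod_{j=1}^N2\,g^{1-|E_j|}\sqrt{\ell(z_{2j-1})\,\ell(z_{2j})}.$$
Up to a constant, this is the probability of $E$ for the Poisson process, since an unoriented
excursion has two oriented versions unless it equals its reversal.
\end{proof}

The holding times inside the excursions play no role here, and remain independent exponential
variables. This is Proposition 7 of \cite{W}, except that the intensity displayed in the arXiv version
of that paper has $\ell(x)\ell(y)$ where the computation gives its square root. When $D$ is finite and
$A$ is the set of all its sites, one recovers the random current law, with the same square root as in
\cite[Section 2]{LJ3}.

\end{document}
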